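# The exact order of knot invariants induced from finite type invariants of homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite type invariant λ of integral homology 3-spheres induces a Vassiliev invariant $v_\lambda(K)=\lambda(S^3_{+1}(K))$. If λ has order $3n$, then $v_\lambda$ is known to have order at most $2n$. We determine the order of $v_\lambda$ exactly, for every λ, and show that it exceeds $n+\frac12n^{2/5}$. We also prove a converse: every Vassiliev invariant that depends only on $S^3_{+1}(K)$ is induced from a finite type invariant of homology spheres.

## 1. Introduction

All invariants take values in ℚ. The order of an invariant of homology spheres is its order in Ohtsuki's sense.

### Previous results

Suppose λ has order at most $k$. Garoufalidis [G] showed that $\operatorname{ord}v_\lambda\le k-1$. Greenwood and Lin [GL] improved this to $k-2$ for $k\ge4$.

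The order of λ is now known to be a multiple of 3, say $3n$. The best general bound is $\operatorname{ord}v_\lambda\le 2n$, due to Habegger [Ha], with other proofs by Garoufalidis–Levine [GLe] and Le [Le]. It is attained by the $n$-th power of the Casson invariant.

Garoufalidis and Habegger [GH] proved three further facts:

- The map $\lambda\mapsto v_\lambda$ is injective. Their proof gives $\operatorname{ord}v_\lambda\ge n+1$ for $n\geq 1$.
- The degree $2n$ weight system of $v_\lambda$ lies in the Alexander–Conway algebra.
- This weight system can vanish when $n\ge4$, so $2n$ is not always the order.

Lescop [Ls] refined the upper bound for the coefficients of $\lambda(S^3_{1/q}(K))$ as a polynomial in $q$. Ito [I] gave explicit surgery formulae for $n\le3$.

These results do not determine the order of $v_\lambda$, nor which Vassiliev invariants are induced. We settle both questions.

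### New results

Let $\mathcal A=\bigoplus\mathcal A_n$ be the algebra of vertex-oriented trivalent graphs modulo AS and IHX, where graphs in $\mathcal A_n$ have $2n$ vertices. By Le's theorem [Le], an invariant of order exactly $3n$ can be written uniquely in terms of the LMO invariant [LMO] as
$$\lambda=\sum_{j=0}^nW_j\circ Z_j^{LMO},\qquad W_j\in\mathcal A_j^*,\quad W_n\neq0. \tag{1}$$
Conversely, every such sum has order exactly $3n$.

Cut $m$ edges of a graph, and add up the $(2m-1)!!$ graphs obtained by regluing the $2m$ ends in pairs. Let $F_m\subset\mathcal A$ be the span of all such sums; these are the relations $P_m$ of [LMO]. Define the **rank** of a nonzero $W\in\mathcal A_n^*$ by
$$r(W)=\max\{m: W(F_m\cap\mathcal A_n)\ne0\}.$$

**Theorem 1 (exact order).** *For λ as in (1) and any integer $q\neq0$, the knot invariant $K\mapsto\lambda(S^3_{1/q}(K))$ has order exactly*
$$\max\{\,j+r(W_j): W_j\ne0\,\}.$$

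In particular, the order does not depend on $q$. In §4 we identify $r(W)$ with the least $k$ such that $W$ comes from an invariant cycle of cubic Hamiltonians in dimension $2k$. An estimate for such cycles gives the next result.

**Theorem 2 (lower bound).** *For $n\ge1$, every nonzero $W\in\mathcal A_n^*$ satisfies $\frac12n^{2/5}<r(W)\le n$. Hence, if λ has order exactly $3n$,*
$$n+\tfrac12n^{2/5}<\operatorname{ord}v_\lambda\le2n.$$

Now let $L=U_x\cup U_y$ be an oriented link with unknotted components and linking number 0. Performing $+1$ surgery on $U_y$ turns $U_x$ into a knot $K_x\subset S^3$. Define $K_y$ symmetrically. The knots $K_x$ and $K_y$ have the same $+1$ surgery, namely $(+1,+1)$ surgery on $L$. This construction goes back to Lickorish [Li].

**Theorem 3 (converse).** *For a Vassiliev invariant $v$ of oriented knots, the following are equivalent.*

*(a) $v=v_\lambda$ for a finite type invariant λ of homology spheres, necessarily unique.*

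*(b) $v(K)$ depends only on the oriented manifold $S^3_{+1}(K)$.*

*(c) $v(K_x)=v(K_y)$ for every link $L$ as above.*

**Corollary 4.** *Filter the space of Vassiliev invariants that depend only on $S^3_{+1}(K)$ by order. Its graded pieces have the dimensions in the last row below. The middle row is from [BN].*

| order | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| all Vassiliev invariants | 1 | 0 | 1 | 1 | 3 | 4 | 9 | 14 |
| invariants of $S^3_{+1}(K)$ | 1 | 0 | 1 | 0 | 2 | 0 | 3 | 1 |

*Moreover, every integer between $7n/4$ and $2n$ equals $\operatorname{ord}v_\lambda$ for some λ of order exactly $3n$.*

We do not claim that the exponent $2/5$ in Theorem 2 is optimal.

## 2. Conventions and quoted results

A *diagram* is a vertex-oriented unitrivalent graph, taken modulo AS and IHX. Its univalent vertices are *legs*; they are uncoloured, or coloured by $x$ and $y$. Its *weight* is the number of trivalent vertices. Its *degree* is half the total number of vertices. A *strut* is a component of weight 0, and a component is *closed* if it has no legs.

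A strutless diagram of weight $s$ has degree between $s/2$ and $2s$. So completions by weight and by degree agree; we denote them by a hat.

Uncoloured trees other than the strut vanish by AS. Hence a nonzero uncoloured strutless diagram has at most as many legs as its weight. Equality holds only for unions of even wheels $\omega_{2m}$.

Let $\mathcal B$ be the span of the uncoloured strutless diagrams without closed components, including the empty diagram.

For an uncoloured strutless $D$ with $2m$ legs, let $\langle D\rangle\in\mathcal A$ be the sum of all ways of gluing its legs in pairs. Thus $F_m$ is spanned by these elements. Put
$$g_q(D)=(-q)^m\langle D\rangle,\qquad g=g_1.$$
These maps are zero on diagrams with an odd number of legs. On coloured strutless diagrams, $g_y$ applies the operation $g$ to the $y$-legs only and then forgets the colour of the remaining legs. Define $g_x$ likewise. All these maps preserve weight.

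Let χ be the symmetrization isomorphism from diagrams to diagrams on vertical strands, with one strand for each colour [BN]. Reordering legs by STU produces terms with more trivalent vertices. Therefore
$$\chi^{-1}(\chi(D)\chi(E))=D\sqcup E+(\text{terms of the same degree and larger weight}).\tag{2}$$

Let $a$ be a series of diagrams on the strands with constant term 1. Define $T_a(D)$ to be the strutless part of $\chi^{-1}(\chi(D)a)$. The weight 0 part of $\chi^{-1}a$ is 1 plus a combination of unions of struts. So for strutless $D$, (2) gives
$$T_a(D)=D+(\text{terms of larger weight and of degree}\ge\deg D).\tag{3}$$

Let $Z$ be the Kontsevich integral, always taken with zero framing, and put $\zeta=\chi^{-1}Z$. Besides (1), we use the following results.

**(K) Kontsevich's theorem** ([BN]; see [GH, §2] for this form). For every knot, $\zeta(K)\in\hat{\mathcal B}$. The map $w\mapsto w\circ\zeta$ is an isomorphism from the functionals on $\mathcal B$ that vanish in degrees $>\ell$ onto the Vassiliev invariants of order $\le\ell$.

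**(S1) The surgery formula** ([BGRT]; [BL, Theorem 1]). For each $q\ne0$ there are a series $a_q$ on one strand and an element $c_q\in\hat{\mathcal A}$, both with constant term 1 and independent of $K$, such that
$$Z^{LMO}(S^3_{1/q}(K))=\Psi_q(\zeta(K)),\qquad \Psi_q(D)=c_q\cdot g_q(T_{a_q}D).$$
Indeed, the integrand in [BL] has the form $\chi^{-1}(Z(K)a_q)=\exp(\text{strut}/2q)\sqcup P$ with $P$ strutless. Its formal Gaussian integral is $g_q(P)$.

By (3), a diagram $D\in\mathcal B$ satisfies
$$\Psi_q(D)=g_q(D)+(\text{terms of larger weight}).\tag{4}$$

**(S2) The surgery formula with a passive component** ([LMO]; [BL, §1.1 and §2.2]; [CHM, §3]). Integrating over only some components of a link computes the LMO invariant of the remaining link in the surgered manifold. When that manifold is $S^3$, this invariant is the Kontsevich integral.

## 3. The exact order

**Lemma 5.**

*(i) Each $F_m$ is a graded ideal, $F_{m+1}\subset F_m$, and $F_m\cap\mathcal A_n=0$ for $m>n$.*

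*(ii) $F_m$ is spanned by the elements $\langle D\rangle$, where $D\in\mathcal B$ is a diagram with at least $2m$ legs.*

*Proof.* (i) Closed components may be added to a strutless diagram, so $F_m$ is an ideal. For the inclusion, fix one leg and sort the gluings according to its partner. The vanishing follows from the bound on the number of legs in §2.

(ii) Let $F'_m\subset F_m$ be the stated span. Every strutless diagram is a closed graph times a diagram in $\mathcal B$. So it suffices to show that $F'_m$ is an ideal.

Let Γ be a connected closed graph, and cut an edge lying on a cycle to obtain $\Gamma^\circ\in\mathcal B$. For a diagram $D\in\mathcal B$ and a leg $l$ of $D$, let $D_l$ be obtained by gluing a fixed leg of $\Gamma^\circ$ to $l$. Then $D_l\in\mathcal B$ has as many legs as $D$, and
$$\Gamma\cdot\langle D\rangle=\langle D\sqcup\Gamma^\circ\rangle-\sum_l\langle D_l\rangle .$$
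This proves (ii). ∎

**Proof of Theorem 1.** Put $W=\sum W_j$, set $F_m=\mathcal A$ for $m\le0$, and define
$$G_\ell=\prod_j\,(F_{\ell-j}\cap\mathcal A_j)\subset\hat{\mathcal A}.$$
By Lemma 5(i), $G_\ell$ is an ideal.

A strutless diagram of weight $2j$ with $2m$ legs has degree $j+m$. If this degree is at least ℓ, then $g_q$ sends the diagram into $G_\ell$. By (3), therefore,
$$\Psi_q(\mathcal B_{\deg\ge\ell})\subset G_\ell.\tag{5}$$

We claim that $W\Psi_q$ vanishes on $\mathcal B_{\deg\ge\ell}$ if and only if $W(G_\ell)=0$. One direction is (5).

Conversely, suppose $W(G_\ell)\ne0$. Choose the largest $j$ with $W_j(F_{\ell-j}\cap\mathcal A_j)\ne0$. By Lemma 5(ii), there is a diagram $D\in\mathcal B$ of weight $2j$, with $2m\ge2(\ell-j)$ legs, such that $W_j\langle D\rangle\ne0$. Its degree is at least ℓ.

By (5) and the choice of $j$, the functional $W$ kills the component of $\Psi_q(D)$ in $\mathcal A_i$ for every $i>j$. So (4) gives
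$$W\Psi_q(D)=(-q)^mW_j\langle D\rangle\ne0.$$
This proves the claim.

By (K) and (S1), the required order is the largest ℓ with $W(G_\ell)\ne0$. This is $\max_j(j+r(W_j))$. ∎

## 4. Rank and cycles of cubic Hamiltonians

Let $(V,\omega)$ be the standard symplectic space of dimension $2k$. The Poisson bracket $\Lambda^2S^3V\to S^4V$ defines the Chevalley–Eilenberg boundary
$$\partial:\Lambda^{2n}S^3V\to S^4V\otimes\Lambda^{2n-2}S^3V.$$
Let $C_{n,k}$ be the space of $Sp(V)$-invariant elements of $\ker\partial$.

Contracting such a cycle along trivalent graphs gives a weight system. This construction is due to Kontsevich and to Rozansky–Witten [RW]. Garoufalidis and Nakamura [GN] showed that it gives all of $\mathcal A_n^*$ when $k\ge n$. We need the version for arbitrary $k$, which follows from the same invariant theory.

We regard $\Lambda^{2n}S^3V$ as a subspace of $V^{\otimes6n}$. The tensor slots are grouped into *blocks* $\{1,2,3\},\{4,5,6\},\dots$. Write $t_{ab}$ for the transposition of slots $a$ and $b$, and $\iota_{ab}$ for their contraction by ω.

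**Proposition 6.** *For $n,k\ge1$, contraction identifies $C_{n,k}$ with the annihilator of $F_{k+1}\cap\mathcal A_n$ in $\mathcal A_n^*$. The condition $\partial\varphi=0$ is equivalent to*
$$(1+t_{25}+t_{26})\,\iota_{14}\varphi=0.\tag{6}$$

*Proof.* Up to a nonzero scalar, $\partial\varphi$ is the symmetrization of $\iota_{14}\varphi$ over the slots $2,3,5,6$. The tensor $\iota_{14}\varphi$ is already fixed by $t_{23}$, $t_{56}$ and $t_{25}t_{36}$. These generate a subgroup of index 3, with coset representatives $1,t_{25},t_{26}$. This gives (6).

A perfect matching $\pi=\{\{a_i,b_i\}\}$ of the slots determines a graph $\Gamma_\pi$ whose vertices are the blocks. It also determines a contraction
$$c_\pi(v_1\otimes\dots\otimes v_{6n})=\operatorname{sgn}(a_1b_1\cdots a_{3n}b_{3n})\prod_i\omega(v_{a_i},v_{b_i}).$$
For a permutation ρ of the slots, $c_{\rho\pi}(\rho\varphi)=\operatorname{sgn}(\rho)\,c_\pi(\varphi)$.

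By the fundamental theorems of invariant theory for $Sp(V)$ [DP], the $c_\pi$ span the invariant functionals. The relations among them are spanned by the Pfaffian relations
$$\sum_{\pi''}c_{\pi'\cup\pi''}=0.$$
Here $\pi''$ runs over the matchings of a set of $2k+2$ slots, and $\pi'$ is a fixed matching of the other slots. Hence $\varphi\mapsto f$, where $f(\pi)=c_\pi(\varphi)$, identifies $(V^{\otimes6n})^{Sp(V)}$ with the functions on matchings that satisfy these relations.

The function $f$ has the form $f(\pi)=W(\Gamma_\pi)$ with $W\in\mathcal A_n^*$ exactly when three conditions hold.

- It is alternating within each block.
- It is invariant under exchanges of blocks.
- It satisfies IHX: $f(\pi)+f(\rho\pi)+f(\rho^2\pi)=0$ whenever $\{1,4\}\in\pi$, where $\rho=(2\,5\,6)$.

An exchange of two blocks is an odd permutation. So the first two conditions say that $\varphi\in\Lambda^{2n}S^3V$. The third says that all contractions of the invariant tensor $(1+\rho+\rho^2)\iota_{14}\varphi$ vanish, that is, this tensor is zero. Since $t_{56}$ fixes $\iota_{14}\varphi$, this is (6).

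Finally, the Pfaffian relations for $f$ say exactly that $W$ vanishes on $F_{k+1}\cap\mathcal A_n$. ∎

Thus $r(W)$ is the least $k$ for which $W$ comes from $C_{n,k}$. For $k=1$ we have $\dim S^3V=4$, so
$$r(W)=1\quad\Longrightarrow\quad n\le2.\tag{7}$$

## 5. The lower bound

Counting the dimension of $S^3V$ bounds the rank from below only by a multiple of $n^{1/3}$. To exploit the cycle condition we use an inequality for antisymmetric tensors. The positivity behind it is known in quantum chemistry as the $T_2$ condition and goes back to Erdahl [E].

Let $U$ be a Euclidean space, let $N\ge2$, and let $\varphi\in\Lambda^NU\subset U^{\otimes N}$ be a unit vector. Write $\mathbb E(X)=(\varphi,X\varphi)$. Superscripts indicate the factors $U$ on which an operator acts. We add an auxiliary factor numbered 0, and write $\operatorname{tr}_0$ for the partial trace over it. Let $s$ be the flip of $U\otimes U$.

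**Lemma 7.** *Let $h$ be a symmetric operator on $U\otimes U$ with $hs=sh=-h$. Put*
$$\beta=\mathbb E\big(\operatorname{tr}_0[(h^{01})^2]\big),\qquad\gamma=\mathbb E\big(\operatorname{tr}_0[h^{01}h^{02}]\big).$$
*Then*
$$(N-1)^2\,\mathbb E(h^{12})^2\le(N-1)\,\mathbb E\big((h^{12})^2\big)+2\beta+4(N-1)\gamma.$$

*Proof.* Put $\delta=\mathbb E(h^{12}h^{13})$, or $\delta=0$ if $N=2$. Applying Cauchy–Schwarz to φ and $\sum_{J\ge2}h^{1J}\varphi$ gives
$$(N-1)^2\,\mathbb E(h^{12})^2\le(N-1)\,\mathbb E\big((h^{12})^2\big)+(N-1)(N-2)\delta.\tag{8}$$

The operator $Y=\sum_{J=1}^Nh^{0J}$ preserves $U\otimes\Lambda^NU$. On that space, $Q=1-\sum_{I=1}^Ns^{0I}$ is $N+1$ times the orthogonal projection onto $\Lambda^{N+1}U$. Hence $\mathbb E(\operatorname{tr}_0[YQY])\ge0$. We expand this expression, with $I,J,K$ distinct in the formulas below.

Consider first the diagonal terms $h^{0J}Qh^{0J}$. The part $1-s^{0J}$ of $Q$ contributes $2\beta$. Each term $-s^{0I}$ contributes γ, because $s^{IJ}\varphi=-\varphi$ and
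$$h^{0J}s^{0I}h^{0J}s^{IJ}=h^{0J}s^{0J}s^{0I}h^{0I}=h^{0J}h^{0I}.$$

Now consider the terms $h^{0J}Qh^{0K}$. The part $1-s^{0J}-s^{0K}$ contributes $3\gamma$. Each term $-s^{0I}$ contributes $-\delta$, because
$$\operatorname{tr}_0[h^{0J}s^{0I}h^{0K}]=h^{IK}h^{IJ}.$$

Adding these contributions and dividing by $N$ gives
$$0\le2\beta+4(N-1)\gamma-(N-1)(N-2)\delta.$$
Together with (8), this proves the lemma. ∎

**Proposition 8.** *If $n,k\ge1$ and $C_{n,k}\ne0$, then $n<(2k)^{5/2}$.*

*Proof.* Put $d=2k$ and $N=2n$. If $d=2$ then $n\le2$, so assume $d\ge4$. Extend scalars to ℝ, and declare a symplectic basis $x_i,p_i$ of $V$ orthonormal. Take a unit vector $\varphi\in C_{n,k}$.

Put $\tilde\omega=\sum(x_i\otimes p_i-p_i\otimes x_i)$. On $V\otimes V$, let $t$ be the flip and let $e(u)=(\tilde\omega,u)\,\tilde\omega$. For distinct slots $a,b,c$, direct calculation gives
$$e^2=de,\qquad et=te=-e,\qquad \operatorname{tr}_ae_{ab}=\operatorname{tr}_at_{ab}=1,$$
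$$\operatorname{tr}_a[e_{ab}e_{ac}]=\operatorname{tr}_a[t_{ab}t_{ac}]=t_{bc}.\tag{9}$$
Set
$$\alpha=\mathbb E(e_{14}),\qquad\tau=\mathbb E(t_{14}),\qquad A=(N-1)\alpha.$$

*Step 1: invariance.* Every $Sp(V)$-invariant tensor satisfies
$$\sum_{b\ne1}(e_{1b}-t_{1b})\varphi=(d+1)\varphi.$$
It suffices to check this on a product of copies of $\tilde\omega$ placed along a matching. The partner of slot 1 contributes $d+1$. For any other pair $\{b,b'\}$ of the matching, $e_{1b}$ and $t_{1b'}$ have the same effect, so the remaining terms cancel.

For $b=2,3$ we have $t_{1b}\varphi=\varphi$ and $e_{1b}\varphi=0$. Taking the inner product with φ therefore gives
$$(N-1)\tau=A-\frac{d+3}{3}.\tag{10}$$

*Step 2: a lower bound for $A$.* Let $E_{ij}$ be the matrix units of $\mathfrak{gl}(V)$, acting on $V^{\otimes3N}$ as derivations. Then
$$\sum_{i,j}E_{ji}E_{ij}=3Nd+\sum_{a\ne b}t_{ab},\qquad\sum_iE_{ii}=3N.$$
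Hence
$$3N\big(d+2+3(N-1)\tau\big)=\sum_{i,j}\|E_{ij}\varphi\|^2\ge\sum_i\|E_{ii}\varphi\|^2\ge\frac{(3N)^2}{d}.$$
By (10), the left side is $3N(3A-1)$. Thus
$$A>N/d.\tag{11}$$

*Step 3: an upper bound for $A$.* Take $U=V^{\otimes3}$. Identify $U\otimes U$ with $(V\otimes V)^{\otimes3}$ by pairing corresponding slots, so that $s=t\otimes t\otimes t$. Put
$$h=e\otimes(t\otimes1+1\otimes t).$$
This operator is symmetric, and $hs=sh=-h$. In terms of slots, $h^{12}=e_{14}(t_{25}+t_{36})$. We compute the four quantities in Lemma 7.

By symmetry within blocks, $e_{14}t_{25}$, $e_{14}t_{26}$ and $e_{14}t_{36}$ have the same expectation. By the cycle condition (6), this expectation is $-\alpha/2$. So
$$\mathbb E(h^{12})=-\alpha.$$

Next, $h^2=2d\,e\otimes(1\otimes1+t\otimes t)$. Since $t_{25}t_{36}\varphi=-t_{14}\varphi$, the identities (9) give
$$\mathbb E\big((h^{12})^2\big)=4d\alpha,\qquad\beta=2d(d^2+1).$$

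Finally, (9) gives
$$\operatorname{tr}_0[h^{01}h^{02}]=t_{14}(d\,t_{25}+d\,t_{36}+2).$$
Since $t_{14}t_{25}t_{36}\varphi=-\varphi$, both $t_{14}t_{25}$ and $t_{14}t_{36}$ have expectation $-\tau$. So $\gamma=-2(d-1)\tau$.

Lemma 7 and (10) now yield
$$A^2+(4d-8)A\le4d^3+4d+\tfrac83(d-1)(d+3).$$
For $d\ge4$ the right side is at most $4d^3+5d^2$. If $A\ge2d^{3/2}$, the left side would be at least $4d^3+8d^2$. Therefore $A<2d^{3/2}$, and (11) gives $2n=N<2d^{5/2}$. ∎

**Proof of Theorem 2.** We have $\mathcal A_n\subset F_1$, so Lemma 5(i) gives $1\le r(W)\le n$. By Proposition 6, $C_{n,r(W)}\ne0$. Proposition 8 then gives $r(W)>\frac12n^{2/5}$. The bounds on $\operatorname{ord}v_\lambda$ follow from Theorem 1. ∎

## 6. The converse

In Theorem 3, the implications (a)⇒(b)⇒(c) are clear, and uniqueness follows from [GH]. We prove (c)⇒(a) by induction on weight.

Let $\mathcal D$ be the span of the strutless coloured diagrams in which every component has both an $x$-leg and a $y$-leg. Then $g_x$ and $g_y$ map $\mathcal D$ to $\mathcal B$.

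### The kernel of the gluing map

The following lemma is well known; compare Vogel [V].

**Lemma 9.** *Cutting one edge of a connected closed graph Γ gives an element $\kappa(\Gamma)\in\mathcal B$ that does not depend on the edge. This defines a linear map κ on the connected part of $\mathcal A$.*

*Proof.* We use index notation, in which a repeated index denotes an edge. Write $\Gamma=f_{abc}R(a,b,c)$, where $f$ is one vertex and $R$ is the rest of the graph. By IHX, attaching a new leg $z$ to each of the three legs of $R$ in turn gives a sum equal to zero:
$$f_{zua}R(a,w,c)+f_{zwb}R(u,b,c)+f_{zcc'}R(u,w,c')=0.$$
Join $z$ to $c$. The last term vanishes by AS, and we obtain
$$f_{wbc}R(u,b,c)=f_{auc}R(a,w,c).$$
So cutting adjacent edges gives equal results. By connectedness, so does cutting any two edges.

The map κ clearly respects AS. It respects IHX because the cut can be made away from the middle edge of the relation. ∎

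**Proposition 10.** *The kernel of $g:\mathcal B\to\mathcal A$ is $(g_y-g_x)(\mathcal D)$.*

*Proof.* Since $gg_y=gg_x$, the kernel contains $(g_y-g_x)(\mathcal D)$.

For the other inclusion, let $\mathcal P\subset\mathcal B$ be the span of the connected diagrams, so that $\mathcal B=\operatorname{Sym}\mathcal P$. A nonzero diagram $E\in\mathcal P$ contains a cycle. Colour its legs $x$, cut an edge on a cycle, colour the two new legs $y$, and multiply by $-1$. The result $E^\flat\in\mathcal D$ is connected, and by Lemma 9,
$$g_yE^\flat=E,\qquad g_xE^\flat=-\kappa(gE).\tag{12}$$
Define $E\mapsto E^\flat$ in this way on a basis of diagrams of $\mathcal P$, and extend it linearly.

On a product of connected diagrams, each of $g,g_x,g_y$ equals the product of its values on the factors, plus terms with fewer components.

Let $\xi\in\ker g$. Let $\xi_c\in\operatorname{Sym}^c\mathcal P$ be its part with the largest number of components. Then $\operatorname{Sym}^c(g|_{\mathcal P})\,\xi_c=0$. So $\xi_c$ is a sum of products $E_1E_2\cdots E_c$, with $E_i\in\mathcal P$ and $gE_1=0$.

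By (12),
$$(g_y-g_x)(E_1^\flat\cdots E_c^\flat)=E_1\cdots E_c+(\text{terms with fewer components}).$$
Subtracting these elements from ξ leaves an element of $\ker g$ with smaller $c$. The result follows by induction, since $g$ is injective on scalars. ∎

### Realization by string links

Let $\mathcal S$ be the monoid of two-strand string links with unknotted strands and linking number 0.

**Lemma 11.** *For $\sigma\in\mathcal S$ we have $\zeta(\sigma)\in\hat{\mathcal D}$. For each ℓ, these elements span $\hat{\mathcal D}$ modulo degrees $>\ell$.*

*Proof.* Since $Z(\sigma)$ is group-like, $\zeta(\sigma)$ is the exponential of a series of connected diagrams. No struts occur, because the framings and the linking number vanish. Deleting a strand kills exactly the diagrams that use its colour, and it leaves a trivial strand. So no connected diagram of a single colour occurs. This proves the first claim.

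Let $D\in\mathcal D$ be a connected diagram, of degree $p\ge2$. Then $\chi(D)$ is a combination of connected trees with legs on both strands. To see this, use IHX to bring a leg next to a cycle. Applying STU at that leg then lowers the first Betti number and keeps the diagram connected.

For each such tree $T$, perform surgery on the trivial string link along the corresponding simple tree clasper. This gives a string link $\sigma_T$ with
$$Z(\sigma_T)=1\pm T+(\text{terms of degree}>p);$$
see [Hb] and [O, Appendix E]. Its linking number is 0 because $p\ge2$. If either strand is deleted, some disk-leaf becomes disjoint from the string link, and the surgery becomes trivial [Hb]. So $\sigma_T\in\mathcal S$.

Thus for each connected $D$ there is $\eta_D\in\mathbb Q[\mathcal S]$ with $\zeta(\eta_D)=D+$ terms of higher degree. For a general diagram $D=D_1\sqcup\dots\sqcup D_c$, formula (2) shows that $\zeta(\eta_{D_1}\cdots\eta_{D_c})-D$ consists of terms of higher degree, or of the same degree and larger weight. These terms lie in $\hat{\mathcal D}$ by the first claim. The second claim follows by triangularity. ∎

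### Proof of (c)⇒(a)

Let $\sigma\in\mathcal S$. Its closure is a link $L$ as in Theorem 3, and so it defines knots $K_x$ and $K_y$.

The link $L$ is obtained by inserting σ into the 2-parallel of the unknot. By the cabling formula [LM], $Z(L)$ is the closure of $Z(\sigma)\nu_2$, where $\nu_2$ is the double of $\nu=Z(\text{unknot})$.

Put $a=\nu_2\cdot(\nu\exp(\Theta/2))_y$, where Θ is an isolated chord and the second factor is placed on the strand $y$. By (S2),
$$\zeta(K_x)=c_1\cdot g_y\big(T_a\zeta(\sigma)\big).$$
The left side has no closed components. So we may discard all terms with closed components on the right, which also removes the factor $c_1$. The same argument applies with the colours exchanged. By (3), we obtain linear maps $\Phi_x,\Phi_y:\hat{\mathcal D}\to\hat{\mathcal B}$, independent of σ, such that
$$\zeta(K_x)=\Phi_y\zeta(\sigma),\qquad\zeta(K_y)=\Phi_x\zeta(\sigma),$$
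$$\Phi_y(D)=g_yD+(\text{larger weight}),\qquad\Phi_x(D)=g_xD+(\text{larger weight}).\tag{13}$$

Now let $v$ satisfy (c). By (K), $v=w\circ\zeta$, where $w$ vanishes in all weights greater than some $s$. We argue by induction on $s$. For $s<0$ we have $v=0$.

By (13), the functional $w\circ(\Phi_y-\Phi_x)$ vanishes in weights $>s$, hence in degrees $>2s$. By (c), it kills $\zeta(\sigma)$ for every $\sigma\in\mathcal S$. By Lemma 11, it is therefore zero. Evaluating it on $D\in\mathcal D$ of weight $s$ gives
$$w(g_yD-g_xD)=0.$$
By Proposition 10, the weight $s$ part $w_s$ of $w$ vanishes on $\ker g$.

If $s$ is odd, then $g=0$ in weight $s$. So $w_s=0$, and the induction hypothesis applies to $v$.

If $s=2n$, then $w_s=W\circ g$ for some $W\in\mathcal A_n^*$. Put $\mu=W\circ Z_n^{LMO}$. By (S1) and (4),
$$v-v_\mu=(w-W\Psi_1)\circ\zeta,$$
and $w-W\Psi_1$ vanishes in weights $\ge s$. The invariant $v-v_\mu$ still satisfies (c). By induction it is induced, and hence so is $v$. This proves Theorem 3. ∎

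## 7. Low orders

We prove Corollary 4. By Theorems 1 and 3, the graded piece of order ℓ has dimension
$$\sum_{n+r=\ell}\dim\frac{F_r\cap\mathcal A_n}{F_{r+1}\cap\mathcal A_n}.\tag{14}$$

We use two known facts.

- For $n=1,\dots,5$, the connected part of $\mathcal A_n$ has dimension $1,1,1,2,2$ [Kn]. Hence $\dim\mathcal A_n=1,2,3,6$ for $n=1,\dots,4$.
- The map $\langle\cdot\rangle$ is injective on the span of products of even wheels [GH]. So $\dim(F_n\cap\mathcal A_n)$ is the number of partitions of $n$.

It follows that $\mathcal A_n\subset F_n$ for $n\le3$, and that $F_4\cap\mathcal A_4$ has codimension 1 in $\mathcal A_4$. We claim that $\mathcal A_4$ and $\mathcal A_5$ are contained in $F_3$.

*Connected graphs.* Let $n=4$ or 5. Insert bubbles into an edge of each of $\omega_6$ and $\omega_8$ until the weight is $2n$, and apply $\langle\cdot\rangle$. This gives two connected elements of $F_3\cap\mathcal A_n$.

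Evaluate them by the weight system of $\mathfrak{sl}_N$ with its Killing form. Up to signs independent of $N$, a bubble acts as the identity, and $\langle\omega_{2m}\rangle$ evaluates to the Gaussian mean of $\operatorname{tr}(\operatorname{ad}X)^{2m}$. Divide this mean by $N^2-1$.

For $N=2$, the result is $2^{1-m}(2m+1)!!/3$. As $N\to\infty$, Wigner's theorem shows that it tends to the $2m$-th moment of the difference of two independent semicircular variables of variance $1/2$. For $m=3,4$, the resulting pairs of values are
$$\left(\tfrac{35}4,\tfrac{315}8\right)\ \text{ for }N=2,\qquad\left(\tfrac{35}4,\tfrac{147}4\right)\ \text{ as }N\to\infty.$$
These pairs are not proportional. So the two elements are independent, and they span the connected part of $\mathcal A_n$.

*Disconnected graphs.* A disconnected graph in $\mathcal A_4$ either has a factor in $\mathcal A_3\subset F_3$ or is a multiple of $\langle\omega_4\rangle^2$. The latter differs from $\langle\omega_4\sqcup\omega_4\rangle\in F_4$ by connected graphs. Hence $\mathcal A_4\subset F_3$. Every disconnected graph in $\mathcal A_5$ has a factor in $\mathcal A_3$ or $\mathcal A_4$, so $\mathcal A_5\subset F_3$. This proves the claim.

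For $n\ge6$, (7) gives $\mathcal A_n\subset F_2$. So the only nonzero terms of (14) with $\ell\le7$ are those with
$$(n,r)=(0,0),\ (1,1),\ (2,2),\ (3,3),\ (4,3).$$
Their dimensions are $1,1,2,3,1$. This gives the table.

Finally, let $\mu=W\circ Z_4^{LMO}$ with $r(W)=3$, and let $\lambda_C$ be the Casson invariant. Orders add under multiplication, both for knots and for homology spheres, because the associated graded algebras of invariants are polynomial algebras. For $0\le j\le n/4$, the invariant $\mu^j\lambda_C^{\,n-4j}$ therefore has order $3n$, and it induces a knot invariant of order $7j+2(n-4j)=2n-j$. ∎

## References

[BN] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology 34 (1995), 423–472.

[BGRT] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres I–III*, Selecta Math. 8 (2002) and 10 (2004).

[BL] D. Bar-Natan, R. Lawrence, *A rational surgery formula for the LMO invariant*, Israel J. Math. 140 (2004); arXiv:math/0007045.

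[CHM] D. Cheptea, K. Habiro, G. Massuyeau, *A functorial LMO invariant for Lagrangian cobordisms*, Geom. Topol. 12 (2008).

[DP] C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).

[E] R. M. Erdahl, *Representability*, Int. J. Quantum Chem. 13 (1978).

[G] S. Garoufalidis, *On finite type 3-manifold invariants I*, J. Knot Theory Ramifications 5 (1996), 441–461.

[GH] S. Garoufalidis, N. Habegger, *The Alexander polynomial and finite type 3-manifold invariants*, Math. Ann. 316 (2000); arXiv:q-alg/9708002.

[GLe] S. Garoufalidis, J. Levine, *On finite type 3-manifold invariants IV: comparison of definitions*, arXiv:q-alg/9509028.

[GN] S. Garoufalidis, H. Nakamura, *Some IHX-type relations on trivalent graphs and symplectic representation theory*, Math. Res. Lett. 5 (1998); arXiv:q-alg/9705002.

[GL] M. Greenwood, X.-S. Lin, *On Vassiliev knot invariants induced from finite type 3-manifold invariants*, Trans. Amer. Math. Soc. 351 (1999), 3659–3672.

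[Ha] N. Habegger, *Finite type 3-manifold invariants: a proof of a conjecture by S. Garoufalidis*, preprint, 1995.

[Hb] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000), 1–83.

[I] T. Ito, *On LMO invariant constraints for cosmetic surgery and other surgery problems for knots in $S^3$*, arXiv:1704.01755.

[Kn] J. Kneissler, *The number of primitive Vassiliev invariants up to degree twelve*, arXiv:q-alg/9706022.

[Le] T. T. Q. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, arXiv:q-alg/9601002.

[LM] T. T. Q. Le, J. Murakami, *Parallel version of the universal Vassiliev–Kontsevich invariant*, J. Pure Appl. Algebra 121 (1997).

[LMO] T. T. Q. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology 37 (1998).

[Ls] C. Lescop, *Surgery formulae for finite type invariants of rational homology 3-spheres*, Algebr. Geom. Topol. 9 (2009), 979–1047.

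[Li] W. B. R. Lickorish, *Surgery on knots*, Proc. Amer. Math. Soc. 60 (1976).

[O] T. Ohtsuki, *Quantum Invariants*, World Scientific, 2002.

[RW] L. Rozansky, E. Witten, *Hyper-Kähler geometry and invariants of three-manifolds*, Selecta Math. 3 (1997).

[V] P. Vogel, *Algebraic structures on modules of diagrams*, J. Pure Appl. Algebra 215 (2011).
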